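\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Mod{{\mathrm{Mod}}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathcal T}

\title{Well-rounded retracts of Teichm\"uller spaces\\ by dilation of Fenchel--Nielsen coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ji: the Teichm\"uller space $\T_g$ has intrinsic $\Mod_g$-equivariant deformation retractions onto its thick part and onto the subspace $S$ of surfaces with two intersecting systoles. Both retracts are cofinite models of $\underline{E}\Mod_g$, and $S$ has positive codimension. The two retractions come from the flow of one explicit locally Lipschitz vector field, an average of Euler vector fields of Fenchel--Nielsen coordinates. Beyond standard facts, the proof needs only a computation with right-angled hexagons.
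\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S_g$ of genus $g\geq 2$. Write $\T_g$ for its Teichm\"uller space and $\Mod_g$ for its mapping class group. The space $\T_g$ is a model of the universal space $\underline{E}\Mod_g$ for proper actions \cite{jw}, but its quotient is not compact. One therefore looks for spines, that is, equivariant deformation retracts, with compact quotient. The prototype is the retraction of the space of lattices in $\R^n$ onto the well-rounded ones \cite{as}. For surfaces, the shortest lattice vectors are replaced by the shortest closed geodesics, or systoles.

Thurston \cite{th1} proposed as a spine the set of surfaces filled by their systoles. His argument is discussed in \cite[Remark 4.4]{ji} and \cite{ir1}, and a further retraction to dimension $4g-5$ is the subject of Irmer's preprint \cite{ir2}. We use none of this work. Ji and Wolpert \cite{jw} retracted $\T_g$ onto its thick part $\T_g(\varepsilon)$ by a construction that depends on choices. Ji \cite[Theorems 3.9 and 4.2]{ji} then gave a retraction onto $\T_g(\varepsilon)$ that is \emph{intrinsic}, meaning determined by the geometry of the surfaces and of $\T_g$. He continued it to an intrinsic retraction onto the \emph{well-rounded subspace} $S$, where some two systoles intersect. This is a cofinite spine of positive codimension. Our purpose is to reprove these results; see Theorem \ref{main}.

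The proof in \cite{ji} divides $\T_g-S$ into strata according to the set of systoles. On each stratum it follows a Weil--Petersson gradient, controlled by estimates of Wolpert. The resulting vector field is discontinuous, and the retraction is composed of $3g-3$ stages. For a stage to be continuous, a surface near the next stratum must reach it quickly. This calls for a comparison between the growth of the systoles and the growth of their competitors, which is not made explicit there.

We start from such a comparison. Given a pants decomposition $P$, multiply all Fenchel--Nielsen lengths and twists by the same factor. The curves of $P$ grow at logarithmic rate $1$, and every other simple closed geodesic grows at a strictly smaller rate (Proposition \ref{dilation}). Two intersecting curves never both belong to $P$. So if $P$ contains the systoles, then the systoles gain on \emph{every} intersecting pair, whichever $P$ we use. This property survives averaging over $P$, and the average is a locally Lipschitz vector field whose flow gives both retractions at once. No strata, induction or Weil--Petersson geometry are needed. The retracts are those of \cite{ji}, while the maps onto them are constructed differently.

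Several ingredients have precedents. Vector fields that increase the systole are averaged in \cite{th1} and \cite{jw}. Proposition \ref{dilation} is an instance of the phenomenon behind Thurston's stretch maps \cite{th2}, and Lipschitz maps between dilated hexagons were studied by Papadopoulos with Th\'eret \cite{pt} and with Yamada \cite{py}. We prove the inequality we need directly, without Lipschitz maps. Stretching also appears in \cite[Proposition 4.3]{ji}, following \cite{mp}, to show that the locus where two lengths agree is smooth. What we add is its use to produce the retraction itself.

\section{Definition of the spines and standard facts}

A $\Mod_g$-invariant subset $Z\subset\T_g$ is a \emph{spine} if there is an equivariant deformation retraction of $\T_g$ onto $Z$ that fixes $Z$ pointwise at all times. It is \emph{cofinite} if it is a $\Mod_g$-CW complex with finitely many orbits of cells. Such a retraction restricts to the fixed set of each finite subgroup, so every spine is again a model of $\underline{E}\Mod_g$.

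A \emph{curve} is an isotopy class of essential simple closed curves on $S_g$. On a surface $x\in\T_g$ we identify a curve $c$ with its geodesic representative, of length $\ell_c(x)$. Two curves \emph{intersect} if their geodesics cross. Put
$$
s=\min_c \ell_c,\qquad m=\min_{a,\,b\ \mathrm{intersect}}\frac{\ell_a+\ell_b}{2},\qquad f=\log\frac ms\ \geq 0 .
$$
The systoles are the curves of length $s$. The thick part and the well-rounded subspace are
$$
\T_g(\varepsilon)=\{s\geq\varepsilon\},\qquad S=\{\text{some two systoles intersect}\}=\{f=0\}.
$$

The action of $\Mod_g$ is real analytic and properly discontinuous. It preserves the Teichm\"uller metric $\rho$, a complete Finsler metric which we use only in estimates. We also need the following standard facts; see \cite{bu,fm} for the first three.

\begin{enumerate}
\item[(A)] Each $\ell_c$ is real analytic. Given a compact set $K\subset \T_g$ and $L>0$, only finitely many curves have length at most $L$ somewhere on $K$. Hence $s$, $m$ and the minimum length over any nonempty set of curves are locally minima of finitely many analytic functions. In particular they are locally Lipschitz, and $S$ is closed.

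\item[(B)] (Mumford) For $\delta>0$, the set $\T_g(\delta)$ is covered by the $\Mod_g$-translates of a compact set.

\item[(C)] (Collar lemma) There is $\varepsilon_0>0$ such that two curves of length at most $\varepsilon_0$ never intersect. For any such $\varepsilon_0$ we have $S\subset\T_g(\varepsilon_0)$.

\item[(D)] (Bers' theorem, in the form of \cite[Theorem 1.1]{pa}) A compact hyperbolic surface $X$, possibly with geodesic boundary, has a pants decomposition whose curves have length at most $\max\{\ell(\partial X),\mathrm{area}(X)\}$.
\end{enumerate}

\section{Dilation of Fenchel--Nielsen coordinates and lengths of curves}

Let $P$ be a pants decomposition and $x\in\T_g$. Each pair of pants is cut into two congruent right-angled hexagons by its three \emph{seams}, the shortest arcs between distinct boundary components. The Fenchel--Nielsen coordinates of $x$ are $(\ell_c,\tau_c)_{c\in P}$. Here the twist $\tau_c\in\R$ is measured as a signed length along $c$, between feet of seams on its two sides.

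For $k>0$, let $x_k$ have coordinates $(k\ell_c,k\tau_c)$. The velocity of this path at $k=1$ is the Euler vector field
$$
E_P=\sum_{c\in P}\Big(\ell_c\frac{\partial}{\partial \ell_c}+\tau_c\frac{\partial}{\partial\tau_c}\Big).
$$
Another convention for the twists replaces $\tau_c$ by $\pm\tau_c+n_c\ell_c/2$ with $n_c\in\Z$. This change is linear, so $E_P$ depends only on $P$. Hence $\varphi_*E_P=E_{\varphi P}$ for $\varphi\in\Mod_g$.

\begin{prop}\label{dilation}
At every point of $\T_g$, we have $E_P\ell_c=\ell_c$ for $c\in P$, and $E_P\ell_c<\ell_c$ for every curve $c\notin P$.
\end{prop}

\begin{proof}
The first statement is clear. Let $c\notin P$. On $x$, the curves of $P$ cut $c$ into finitely many simple geodesic arcs. The ratios of twist to length do not depend on $k$, so there is a homeomorphism $x\to x_k$ that respects the markings, sends hexagons to hexagons, and multiplies arc length along $P$ by $k$. Carry each arc to $x_k$, straighten it with its endpoints fixed, and call its length $d=d(k)$. The sum of these lengths is at least $\ell_c(x_k)$, with equality at $k=1$. It therefore suffices to show that each $d$ is smooth in $k$ and satisfies $d'(1)<d(1)$.

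Lift the arc to the universal cover of its pair of pants in $x_k$. Its endpoints lie on two boundary lines. Let $h$ be the length of their common perpendicular. Let $p,q$ be the signed distances from its feet to the endpoints, counted positively on the same side of the perpendicular. Then $\cosh d=\cosh h\cosh p\cosh q-\sinh p\sinh q$, that is,
\begin{equation}\label{quad}
\cosh d-\cosh(p-q)=(\cosh h-1)\cosh p\cosh q .
\end{equation}
(For this formula and the hexagon and pentagon formulas below, see \cite[\S\S 2.3, 2.4]{bu}.) Let $\alpha_1,\alpha_2,\alpha_3$ be the half-lengths of the boundary components. Up to isotopy, an essential simple arc in a pair of pants is determined by the boundary components that it joins. So there are two cases.

\smallskip
\emph{Case} (1): the arc joins the first component to the second. The perpendicular is a seam, so $p$ and $q$ are proportional to $k$. The hexagon formula $\cosh h\sinh\alpha_1\sinh\alpha_2=\cosh\alpha_3+\cosh\alpha_1\cosh\alpha_2$ turns \eqref{quad} into
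\begin{equation}\label{one}
\big(\cosh d-\cosh(p-q)\big)\sinh\alpha_1\sinh\alpha_2
=\big(\cosh\alpha_3+\cosh(\alpha_1-\alpha_2)\big)\cosh p\cosh q .
\end{equation}

\smallskip
\emph{Case} (2): the arc joins the first component to itself. Each half of the perpendicular cuts a hexagon into two right-angled pentagons. It divides the side $\alpha_1$ into parts $y$ and $\alpha_1-y$, where
$$
\sinh\tfrac h2\,\sinh y=\cosh\alpha_2,\qquad \sinh\tfrac h2\,\sinh(\alpha_1-y)=\cosh\alpha_3 .
$$
Choose signs so that the two parts of length $y$ lie on the negative side. Then $p+y$ and $q+y$ are signed distances from vertices of hexagons to the endpoints, so they are proportional to $k$. The identity
$$
\sinh\alpha_1\cosh(r-y)=\sinh y\cosh(\alpha_1-r)+\sinh(\alpha_1-y)\cosh r
$$
shows that $\sinh\frac h2\,\sinh\alpha_1\cosh(r-y)$ equals
$$
G(r)=\cosh\alpha_2\cosh(\alpha_1-r)+\cosh\alpha_3\cosh r .
$$
Since $\cosh h-1=2\sinh^2\frac h2$, equation \eqref{quad} becomes
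\begin{equation}\label{two}
\big(\cosh d-\cosh(p-q)\big)\sinh^2\alpha_1=2\,G(p+y)\,G(q+y).
\end{equation}

\smallskip
In both cases $d$ is smooth in $k$, $d>|p-q|$, and $p-q$ is proportional to $k$. Put $z_1=(d+p-q)/2$ and $z_2=(d-p+q)/2$, so that $\cosh d-\cosh(p-q)=2\sinh z_1\sinh z_2$. Multiply \eqref{one} or \eqref{two} by $8$, and expand the right side using $2\cosh t=e^t+e^{-t}$. The result has the form
$$
F:=\prod_{i=1}^4 2\sinh z_i=\sum_j e^{\lambda_j},
$$
where the sum is finite, all $z_i$ are positive, and $z_3$, $z_4$ and the $\lambda_j$ are proportional to $k$.

Differentiate at $k=1$. The sum gives
$$
\frac{F'}{F}=\frac{\sum_j\lambda_je^{\lambda_j}}{\sum_j e^{\lambda_j}}\leq\max_j\lambda_j\leq\log F .
$$
If $d'\geq d$, then $z_i'\geq z_i$ for all $i$. Since $2\sinh z<e^z$, the product then gives
$$
\frac{F'}{F}=\sum_i z_i'\coth z_i\geq\sum_i z_i>\log F .
$$
This contradiction proves that $d'(1)<d(1)$.
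\end{proof}

\section{Deformation of the Teichm\"uller space to the thick part and to the well-rounded subspace}

Put $B=24\pi g^2$. For a pants decomposition $P$, define a nonnegative function on $\T_g$ by
$$
w_P=\Big(\min_{c\notin P}\ell_c-s\Big)\cdot\max\Big\{0,\ B-\max_{c\in P}\ell_c\Big\}.
$$
It is positive exactly where $P$ contains all the systoles and all curves of $P$ are shorter than $B$. Our vector field is
\begin{equation}\label{field}
V=\frac{\sum_P w_PE_P}{\sum_P w_P}.
\end{equation}

\begin{lem}
Formula \eqref{field} defines a locally Lipschitz, $\Mod_g$-invariant vector field on $\T_g-S$.
\end{lem}

\begin{proof}
By (A), the sums are locally finite and their terms are locally Lipschitz. A mapping class permutes the terms. It remains to see that the denominator is positive. By (D), $s\leq 4\pi(g-1)$. A surface outside $S$ has at most $3g-3$ systoles, and they are disjoint. Cut along them and apply (D) to the pieces. This gives a pants decomposition that contains the systoles and whose curves have length at most $(6g-6)\cdot4\pi(g-1)<B$.
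\end{proof}

\begin{lem}\label{rates}
Along every integral curve $x(t)$ of $V$, we have $s(x(t))=e^ts(x(0))$. For each $\delta>0$ there are $\kappa,M>0$ such that, if $x(0)\in\T_g(\delta)$, then for $t\geq0$ the curve has speed at most $M$ and
$$
f(x(t))\leq f(x(0))-\kappa t .
$$
\end{lem}

\begin{proof}
The right derivative of a minimum of finitely many $C^1$ functions of $t$ is the least derivative among the functions that attain the minimum. A systole $c$ belongs to every $P$ with $w_P>0$, so $V\log\ell_c=1$. Thus $\log s$ has right derivative $1$, which proves the first statement. In particular, an integral curve that starts in $\T_g(\delta)$ stays there.

If $a$ and $b$ intersect, then no pants decomposition $P$ contains both. By Proposition \ref{dilation},
$$
E_P\log(\ell_a+\ell_b)<1\quad\text{on }\T_g .
$$
Take a compact set $K$ whose translates cover $\T_g(\delta)$. By (A), only finitely many $P$ have $w_P>0$ somewhere on $K$, and only finitely many intersecting pairs $a,b$ realize $m$ somewhere on $K$. Hence there are $\kappa,M>0$ such that all of these satisfy $\|E_P\|\leq M$ and $E_P\log(\ell_a+\ell_b)\leq1-\kappa$ on $K$.

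By averaging and invariance, $\|V\|\leq M$ on $\T_g(\delta)-S$, and the right derivative of $\log m$ along $V$ is at most $1-\kappa$ there. So the right derivative of $f=\log m-\log s$ is at most $-\kappa$.
\end{proof}

\begin{prop}\label{flow}
Every integral curve of $V$ converges to a point of $S$ in finite forward time. The flow of $V$, stopped on reaching $S$, is a continuous equivariant map $[0,\infty)\times\T_g\to\T_g$, $(t,x)\mapsto\Phi_t(x)$.
\end{prop}

\begin{proof}
Let $x\in\T_g(\delta)-S$, and let $\Phi_t(x)$, $0\leq t<T(x)$, be its maximal forward integral curve. Since $f\geq0$, Lemma \ref{rates} gives $T(x)\leq f(x)/\kappa$. So the curve has length at most $Cf(x)$, where $C=M/\kappa$. By completeness it has a limit, and by maximality the limit lies in $S$. Let $\Phi_t(x)$ be this limit for $t\geq T(x)$. For $x\in S$, put $\Phi_t(x)=x$. Then $\Phi$ is equivariant, $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$, and
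\begin{equation}\label{move}
\rho(\Phi_t(x),x)\leq Cf(x)\qquad\text{for all }t\geq0,\ x\in\T_g(\delta).
\end{equation}

To check continuity at $(t_0,x_0)$, fix $\delta<s(x_0)$. If $x_0\in S$, continuity follows from \eqref{move}. If $x_0\notin S$ and $t_0<T(x_0)$, it is the continuous dependence of solutions of a locally Lipschitz equation on initial data. In the remaining case $0<T(x_0)\leq t_0$, and $z=\Phi_{t_0}(x_0)$ lies in $S$. Take $0\le t_1<T(x_0)$ and put $y=\Phi_{t_1}(x_0)$. As $x\to x_0$ we have $\Phi_{t_1}(x)\to y$. Applying \eqref{move} to the point $\Phi_{t_1}(x)$ gives
$$
\limsup_{(t,x)\to(t_0,x_0)}\rho(\Phi_t(x),z)\leq Cf(y)+\rho(y,z).
$$
As $t_1\to T(x_0)$ we have $y\to z$, and the right side tends to $0$.
\end{proof}

The finiteness statement is independent of the flow. As in \cite{ji}, it follows from general triangulation theory, and we give the deduction for completeness.

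\begin{lem}\label{cofinite}
A closed, $\Mod_g$-invariant, semianalytic subset $Z$ of $\T_g$ that is contained in some $\T_g(\delta)$ is cofinite.
\end{lem}

\begin{proof}
Bounded subanalytic sets are definable in an o-minimal structure \cite{vd1}. In such a structure, the quotient of a compact definable set by a closed definable equivalence relation is definable, as is the quotient map. Moreover, a compact definable set has a finite triangulation compatible with any finitely many definable subsets. See \cite[Chapter 10, \S2 and Chapter 8, \S2]{vd2}.

Identify $\T_g$ analytically with $\R^{6g-6}$, and use (B) to find a closed ball $D$ whose translates cover $Z$. Only finitely many mapping classes carry a point of $D$ into $D$, so the results just quoted apply to the orbit relation on $Z\cap D$. We obtain a finite triangulation of $\Mod_g\backslash Z$ such that the order of the stabilizer is constant over each open simplex.

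Over such a simplex the projection from $Z$ is a covering, and hence a trivial one. Each lift extends continuously to the closed simplex. Indeed, a boundary point has arbitrarily small neighborhoods that meet the open simplex in connected sets, and by properness the lifts of these sets shrink to a single point of the fibre. The lifted simplices are the cells of a cofinite $\Mod_g$-CW structure on $Z$.
\end{proof}

\begin{thm}[Ji]\label{main}
The well-rounded subspace $S$ and the thick parts $\T_g(\varepsilon)$, $0<\varepsilon\leq\varepsilon_0$, are images of intrinsic $\Mod_g$-equivariant deformation retractions of $\T_g$. They are cofinite spines, and hence cofinite models of $\underline{E}\Mod_g$. The spine $S$ has positive codimension.
\end{thm}

\begin{proof}
For any $\varepsilon>0$, put $\theta(x)=\max\{0,\log(\varepsilon/s(x))\}$ and
$$
H_u(x)=\Phi_{u\theta(x)}(x),\qquad 0\leq u\leq1 .
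$$
By Proposition \ref{flow}, this is an equivariant homotopy starting at the identity, and it fixes $Z=S\cup\T_g(\varepsilon)$ pointwise. For $x\notin Z$, either $H_1(x)\in S$, or $s(H_1(x))=\varepsilon$ by Lemma \ref{rates}. Thus $H$ is a deformation retraction onto $Z$. It is intrinsic, because \eqref{field} involves only the genus, the length functions and the canonical fields $E_P$.

If $\varepsilon\leq\varepsilon_0$, then $Z=\T_g(\varepsilon)$ by (C). If $\varepsilon=B$, then $\T_g(\varepsilon)$ is empty and $Z=S$. Both sets are closed and semianalytic by (A), and $S\subset\T_g(\varepsilon_0)$, so both are cofinite by Lemma \ref{cofinite}.

Finally, $S$ is locally contained in finitely many sets $\{\ell_a=\ell_b\}$ with $a,b$ intersecting. Choose $P$ containing $a$. Then $b\notin P$, so $E_P(\ell_a-\ell_b)>0$ on this set by Proposition \ref{dilation}. The set is therefore an analytic hypersurface, and $\dim S\leq 6g-7$.
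\end{proof}

\begin{rem}
Let $S'\subset S$ consist of the surfaces with exactly two systoles. After the results above, \cite[Proposition 4.3]{ji} outlines a further retraction of $S$ onto $S''=S-S'$. We do not reprove this supplement, because it cannot hold when $S'$ is nonempty. Indeed, $S'$ is open in $S$, and by the last paragraph of the proof it is a $(6g-7)$-manifold without boundary. Let $\Gamma\subset\Mod_g$ be torsion-free of finite index. Since $\Gamma\backslash S$ is compact,
$$
\check H^{6g-7}(\Gamma\backslash S,\Gamma\backslash S'';\Z/2)\cong H_c^{6g-7}(\Gamma\backslash S';\Z/2)\neq0 .
$$
So $S$ and $S''$ cannot both be spines.

For an example with $g=2$, glue the square and the hexagonal one-holed tori with boundary length $2$. The first has exactly two shortest curves. They intersect and have length $2\,\mathrm{arcsinh}\sqrt{\cosh(1/2)}<2$. Interior curves of the second have length at least $2\,\mathrm{arccosh}(\cosh(1/3)+1/2)>2$. A curve crossing the gluing curve traverses its collar at least twice, so it has length at least $4\,\mathrm{arcsinh}(1/\sinh 1)>3$. This surface therefore lies in $S'$.
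\end{rem}

\begin{thebibliography}{99}

\bibitem{as} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984), 459--468.

\bibitem{bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{vd1} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem{vd2} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{fm} B. Farb, D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{ir1} I. Irmer, \emph{The Morse--Smale property of the Thurston spine}, SIGMA 21 (2025), 027; arXiv:2401.05734.

\bibitem{ir2} I. Irmer, \emph{An equivariant deformation retraction of the Thurston spine}, arXiv:2211.03429.

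\bibitem{ji} L. Ji, \emph{Well-rounded equivariant deformation retracts of Teichm\"uller spaces}, Enseign. Math. 60 (2014), 109--129; arXiv:1302.0877. Statement numbers refer to the preprint dated September 14, 2013.

\bibitem{jw} L. Ji, S. Wolpert, \emph{A cofinite universal space for proper actions for mapping class groups}, Contemp. Math. 510 (2010), 151--163; arXiv:0811.3871.

\bibitem{mp} G. McShane, H. Parlier, \emph{Multiplicities of simple closed geodesics and hypersurfaces in Teichm\"uller space}, Geom. Topol. 12 (2008), 1883--1919.

\bibitem{pt} A. Papadopoulos, G. Th\'eret, \emph{Some Lipschitz maps between hyperbolic surfaces with applications to Teichm\"uller theory}, arXiv:1001.2088.

\bibitem{py} A. Papadopoulos, S. Yamada, \emph{Deforming hyperbolic hexagons with applications to the arc and the Thurston metrics on Teichm\"uller spaces}, arXiv:1512.02776.

\bibitem{pa} H. Parlier, \emph{A shorter note on shorter pants}, Bull. London Math. Soc. 56 (2024); arXiv:2304.06973.

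\bibitem{th1} W. Thurston, \emph{A spine for Teichm\"uller space}, preprint, 1985.

\bibitem{th2} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint, 1986; arXiv:math/9801039.

\end{thebibliography}

\end{document}
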